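\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Characteristic Polynomials of Starlike Hypergraphs]
{A Short Proof of the Formula for Characteristic Polynomials of Starlike Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the irreducibility of the resultant and a count of $k$-th roots, we obtain a short
proof of the formulas of Bao, Fan, Wang and Zhu for the characteristic polynomials of
hyperpaths and starlike hypergraphs. The proof needs no chip-firing, Poisson formula,
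intersection multiplicities or tensor traces.
\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of tensors goes back to Qi \cite{Qi} and Lim \cite{Lim}. In this
theory the determinant is replaced by the resultant of the eigenvalue equations. Cooper and
Dutle \cite{CD} applied it to the adjacency tensor of a uniform hypergraph, and called the
resultant the characteristic polynomial of the hypergraph. The roots of this polynomial can
often be found by solving the equations. Their multiplicities are harder to find.

Three methods have been used for hypergraphs without cycles. The first is the calculation
of generalized traces, by which Cooper and Dutle \cite{CD} treated a single edge. The second
is the Poisson formula. Bao, Fan, Wang and Zhu \cite{BFWZ} determined the characteristic
polynomials of hyperpaths and starlike hypergraphs by triangularizing the multiplication
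operator in that formula, through a long analysis of a chip-firing game. Chen and Bu
\cite{CB1} found a shorter route to hyperpaths. They write the Poisson formula as a product
over the points of a variety, counted with intersection multiplicities, and recover the
multiplicities for a pendant edge from the result of Cooper and Dutle. Formulas of the same
kind for a cut vertex are given in \cite{CB2,LB}. The third method uses Macaulay matrices.
Combining them with chip-firing, Li, Su and Fallat \cite{LSF} factored the characteristic
polynomial of every uniform hypertree into matching polynomials.

The aim of this paper is to prove the main theorem of \cite{BFWZ}, which is Theorem
\ref{star} below, with none of these tools. When two hypergraphs are joined at a vertex, we
replace the equations of one of them by generic forms. Since the generic resultant is
irreducible, the zero set alone then determines the factors, and one diagonal system
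determines their exponents (Lemma \ref{glue}). The only other ingredient is the resultant
of one edge, whose equations can be split into linear factors (Lemma \ref{edge}). We allow
weights on the vertices, so that the theorem follows from these two lemmas by direct
induction.

The statements of the two lemmas are weighted counterparts of the cut vertex formula in
\cite{BFWZ,CB2} and of \cite[Theorem 4.3]{CD}; the simplification lies in their proofs.
Irreducibility followed by specialization is a classical way to establish identities
between resultants; compare the treatment of disjoint unions in \cite[Lemma 3.2]{CD}.

Throughout, $k\ge2$ is an integer, $[p,q]$ is the set of integers from $p$ to $q$,
$[q]=[1,q]$, and
\[
b=(k-1)^{k-1},\qquad c=k^{k-2}.
\]

\section{Preliminaries}

\subsection{Resultants}
A \emph{form} is a homogeneous polynomial over $\C$. We use the definition of the resultant
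and four standard rules.

\begin{thm}[{\cite[Chapter 3, Theorem 2.3]{CLO}}]\label{res}
Given positive integers $d_1,\dots,d_n$, there is exactly one polynomial
$\Res(F_1,\dots,F_n)$ in the coefficients of forms $F_i\in\C[x_1,\dots,x_n]$ of degrees
$d_i$ such that
\begin{enumerate}
\item[(i)] it vanishes precisely when the $F_i$ have a common zero in $\C^n\setminus\{0\}$;
\item[(ii)] $\Res(x_1^{d_1},\dots,x_n^{d_n})=1$;
\item[(iii)] it is irreducible over $\C$.
\end{enumerate}
\end{thm}

By uniqueness, applying the same permutation to the forms and the variables does not change
the resultant. We may therefore index both by any finite set.

\begin{lem}\label{rules}
The resultant obeys the following rules.
\begin{enumerate}
\item[(a)] Multiplying $F_j$ by $\alpha\in\C$ multiplies it by $\alpha^{\prod_{i\ne j}d_i}$.
\item[(b)] $\Res(\dots,FF',\dots)=\Res(\dots,F,\dots)\Res(\dots,F',\dots)$ for forms $F,F'$
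of positive degree.
\item[(c)] It is unchanged when $QF_i$ is added to $F_j$, where $i\ne j$ and $Q$ is a form
of degree $d_j-d_i\ge0$.
\item[(d)] $\Res(F_1,\dots,F_n,y^d)=\Res(F_1,\dots,F_n)^d$ for a new variable $y$ and
$d\ge1$.
\end{enumerate}
\end{lem}

See \cite[Chapter 3, Theorems 3.1 and 3.2]{CLO} for (a) and (b), \cite[\S5.9]{Jou} for (c),
and \cite[Lemma 3.2]{CD} for (d). We refer to these rules by their letters.

\subsection{Hypergraphs}
All hypergraphs $H=(V,E)$ are finite and $k$-uniform, that is, their edges are $k$-subsets
of $V$. Removing a vertex $w$ and the edges through it gives $H-w$. For $U\subseteq V$ put
$\x_U=\prod_{u\in U}x_u$. Given a \emph{weight} $a_v\in\C$ at each vertex $v$, define
\begin{equation}\label{system}
F_v=a_vx_v^{k-1}-\sum_{v\in e\in E}\x_{e\setminus\{v\}},\qquad
\Phi_H=\Res(F_v\colon v\in V).
\end{equation}
When all weights equal $\la$, this is the \emph{characteristic polynomial} $\phi_H(\la)$ of
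the adjacency tensor of $H$ \cite{CD}. We write $\Phi_{H,w}(z)$ for $\Phi_H$ regarded as a
polynomial in the weight $z$ of the vertex $w$, the other weights being fixed.

\section{Reduction formulas for characteristic polynomials}

\subsection{Two hypergraphs sharing a vertex}
Attaching a hypergraph at $w$ amounts to shifting the weight of $w$. For $k=2$ this is a
form of Schwenk's coalescence formula \cite{Sch}.

\begin{lem}\label{glue}
Let $H$ and $K$ be weighted hypergraphs with exactly one common vertex $w$, where $K$ has at
least two vertices. Suppose that $\Phi_{K-w}\ne0$ and
$\Phi_{K,w}(z)=C\prod_{j=1}^{\ell}(z-\rho_j)$ with $C\neq0$, repeated roots being allowed.
Then
\[
\Phi_{H\cup K,w}(z)=C^{D}\prod_{j=1}^{\ell}\Phi_{H,w}(z-\rho_j),
\qquad D=(k-1)^{|V(H)|-1}.
\]
\end{lem}

\begin{proof}
Put $U=V(H)\setminus\{w\}$ and $W=V(K)\setminus\{w\}$. Let $F_v$, $v\in W$, be the forms
\eqref{system} of $K$, and let $h=\sum_{w\in e\in E(K)}\x_{e\setminus\{w\}}$. For an
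\emph{arbitrary} system $G=(G_u)_{u\in V(H)}$ of forms of degree $k-1$ in the variables of
$H$, and for $\rho\in\C$, set
\begin{align*}
R(G)&=\Res\bigl(G_w-h,\ (G_u)_{u\in U},\ (F_v)_{v\in W}\bigr),\\
R_\rho(G)&=\Res\bigl(G_w-\rho x_w^{k-1},\ (G_u)_{u\in U}\bigr).
\end{align*}
These are polynomials in the coefficients of $G$. Each $R_\rho$ is irreducible, because it
arises from the generic resultant by translating one coefficient.

Let $Z=\{0,\rho_1,\dots,\rho_\ell\}$. We claim that $R(G)=0$ implies $R_\rho(G)=0$ for some
$\rho\in Z$. Take a common zero $\x\ne0$ of the forms defining $R(G)$.
\begin{itemize}
\item If $x_w=0$, then $\x|_W$ solves the system of $K-w$, so $\x|_W=0$. Hence $h(\x)=0$ and
$\x|_{V(H)}\ne0$, which gives $R_0(G)=0$.
\item If $x_w\ne0$, put $\rho=h(\x)/x_w^{k-1}$. Then $\x|_{V(K)}$ shows that
$\Phi_{K,w}(\rho)=0$, so $\rho\in Z$, and $\x|_{V(H)}$ shows that $R_\rho(G)=0$.
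\end{itemize}
This proves the claim. By Hilbert's Nullstellensatz, $R$ divides a power of
$\prod_{\rho\in Z}R_\rho$. Therefore
\begin{equation}\label{factor}
R(G)=C'\prod_{\rho\in Z}R_\rho(G)^{m_\rho},
\end{equation}
where the constant $C'$ and the integers $m_\rho\ge0$ do not depend on $G$.

To find them, take $G_w=zx_w^{k-1}$ and $G_u=x_u^{k-1}$ for $u\in U$. By (d) and (a),
equation \eqref{factor} becomes
\[
\Phi_{K,w}(z)^D=C'\prod_{\rho\in Z}(z-\rho)^{Dm_\rho}.
\]
So $C'=C^D$, and $m_\rho$ is the number of indices $j$ with $\rho_j=\rho$. The lemma is now
\eqref{factor} with $G$ taken to be the system of $H$ with weight $z$ at $w$.
\end{proof}

\subsection{A single edge}

\begin{lem}\label{edge}
Let $H$ consist of one edge on $k$ vertices, with weights $a_1,\dots,a_k$, and let
$a=a_1\cdots a_k$. Then $\Phi_H=a^{b-c}(a-1)^c$.
\end{lem}

\begin{proof}
As $\Phi_H$ is a polynomial in the weights, we may assume $a\ne0$. Put $X=x_1\cdots x_k$ and
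$G_i=x_i^{k-1}-X/(a_ix_i)$. By (a), $\Phi_H=a^b\Res(G_1,\dots,G_k)$.

Expand $\Res(x_1G_1,\dots,x_kG_k)$ into $2^k$ factors by (b). If a factor has $x_j$ as its
$j$-th entry for some $j$, then (c) replaces each of its entries $G_i$ by $x_i^{k-1}$, so the
factor is $1$. The one remaining factor is $\Res(G_1,\dots,G_k)$. Using (c) and then (b), we
get
\begin{align*}
\Res(G_1,\dots,G_k)
&=\Res\Bigl(x_1^k-\frac X{a_1},\ x_2^k-\frac X{a_2},\ \dots,\ x_k^k-\frac X{a_k}\Bigr)\\
&=\Res\Bigl(x_1^k-\frac X{a_1},\ x_2^k-\frac{a_1}{a_2}x_1^k,\ \dots,\
   x_k^k-\frac{a_1}{a_k}x_1^k\Bigr)\\
&=\prod_{\xi_2,\dots,\xi_k}\Res\Bigl(x_1^k-\frac X{a_1},\ x_2-\xi_2x_1,\ \dots,\
   x_k-\xi_kx_1\Bigr),
\end{align*}
where $\xi_i$ runs over the $k$-th roots of $a_1/a_i$. In the last resultant, (c) replaces
the first entry by $(1-\eta)x_1^k$, where $\eta=\xi_2\cdots\xi_k/a_1$. Its value is thus
\[
(1-\eta)\Res(x_1,x_2-\xi_2x_1,\dots,x_k-\xi_kx_1)^k=1-\eta .
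\]
For each of the $c$ choices of $\xi_2,\dots,\xi_{k-1}$, the number $\eta$ runs over the
$k$-th roots of $1/a$ as $\xi_k$ varies, and the product of these $k$ numbers $1-\eta$ is
$1-1/a$. Hence $\Phi_H=a^b(1-1/a)^c$.
\end{proof}

\section{Hyperpaths}

The \emph{hyperpath} $P_n^k$ has vertex set $[0,n(k-1)]$ and edges $[(j-1)(k-1),j(k-1)]$ for
$j\in[n]$. We call $0$ its \emph{root} and write $\phi^P_{n,k}(\la)$ for its characteristic
polynomial. In particular $\phi^P_{0,k}(\la)=\la$.

Following \cite{BFWZ}, let $g(x)=1/(1-x/\la^k)$, let $g^{-1}=0$ and $g^0=1$ be constant
functions, and let $g^s$ be the $s$-th iterate of $g$ for $s\ge1$. Put
$\theta_s=g^{s-1}(1)/\la^{k-1}$. Since $g^s(1)=g(g^{s-1}(1))$ for all $s\ge0$,
\begin{equation}\label{theta}
\theta_0=0,\qquad \theta_{s+1}=\frac1{\la^{k-2}(\la-\theta_s)}.
\end{equation}
For $n\ge1$ put
\[
\mu_{n,k}(s)=\begin{cases}c^s(b-c)b^{n-s-1},& s\in[0,n-1],\\ c^n,& s=n.\end{cases}
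\]
These numbers satisfy
\begin{equation}\label{mu}
\mu_{n+1,k}(0)=(b-c)b^n,\quad \mu_{n+1,k}(s+1)=c\,\mu_{n,k}(s),\quad
\sum_{s=0}^n\mu_{n,k}(s)=b^n,
\end{equation}
the last because the sum telescopes.

Theorems \ref{path} and \ref{star} are identities of rational functions of $\la$, so in
proving them we may \emph{fix a real number $\la>2$}. Then $0\le\theta_s<1$ for all $s$, by
\eqref{theta}. Moreover $\phi_{P_n^k-0}(\la)\ne0$: all degrees are at most $2$, so the
equation $F_v=0$ at a coordinate of largest modulus of a nonzero solution would give
$\la\le2$. Thus a hyperpath attached at its root, with weight $\la$ elsewhere, satisfies the
hypothesis $\Phi_{K-w}\ne0$ of Lemma \ref{glue}.

\begin{thm}\label{path}
Let $n\ge1$. Give the root of $P_n^k$ weight $z$ and all other vertices weight $\la$. Then
\[
\Phi_{P_n^k,0}(z)=C_n\prod_{s=0}^n(z-\theta_s)^{\mu_{n,k}(s)},
\qquad C_n=\la^{(k-2)b^n}\phi^P_{n-1,k}(\la)^{b}.
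\]
In particular, $z=\la$ gives the recursion for $\phi^P_{n,k}(\la)$ in
\cite[Theorem 4.6]{BFWZ}.
\end{thm}

\begin{proof}
By Lemma \ref{edge} and \eqref{theta}, an edge with weights $z,\la,\dots,\la,\la-\theta_s$
has resultant
\[
Q_s=\la^{(k-2)b}(\la-\theta_s)^b\,z^{b-c}(z-\theta_{s+1})^c .
\]
Taking $s=0$ proves the case $n=1$. Assume the formula for $n$. Note that $C_n\ne0$, since
the largest modulus argument above also applies to $P^k_{n-1}$. The hyperpath $P_{n+1}^k$
consists of its first edge $H$ and a copy $K$ of $P_n^k$ rooted at the vertex $k-1$, which
has weight $\la$. Lemma \ref{glue} at this vertex, with $D=b$, and \eqref{mu} give
\begin{align*}
\Phi_{P_{n+1}^k,0}(z)&=C_n^b\prod_{s=0}^nQ_s^{\mu_{n,k}(s)}\\
&=\la^{(k-2)b^{n+1}}\Bigl(C_n\prod_{s=0}^n(\la-\theta_s)^{\mu_{n,k}(s)}\Bigr)^{b}\,
  \prod_{s=0}^{n+1}(z-\theta_s)^{\mu_{n+1,k}(s)}.
\end{align*}
By the induction hypothesis at $z=\la$, the expression in large parentheses is
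$\phi^P_{n,k}(\la)$.
\end{proof}

\begin{exm}
For $k=3$ we have $b=4$, $c=3$ and $\phi^P_{1,3}(\la)=\la^3(\la^3-1)^3$. Hence
\[
\phi^P_{2,3}(\la)=\la^{16}\phi^P_{1,3}(\la)^4\,\la^4\Bigl(\la-\frac1{\la^2}\Bigr)^3
\Bigl(\la-\frac{\la}{\la^3-1}\Bigr)^9=\la^{35}(\la^3-1)^6(\la^3-2)^9 .
\]
\end{exm}

\section{Starlike hypergraphs}

\subsection{The main theorem}
For positive integers $m,n_1,\dots,n_m$, the \emph{starlike hypergraph}
$S^k_{n_1,\dots,n_m}$ is formed from disjoint hyperpaths $P^k_{n_1},\dots,P^k_{n_m}$ by
identifying their roots to one vertex $w$.

\begin{thm}[{\cite[Theorem 5.1]{BFWZ}}]\label{star}
Put $r_i=n_i(k-1)$, and let $t$ be the number of indices $i$ with $n_i=1$. The
characteristic polynomial of $S=S^k_{n_1,\dots,n_m}$ is
\begin{align*}
\phi_S(\la)={}&\la^{(m(k-2)+t)(k-1)^{\sum_{j}r_j}}
\prod_{\substack{i\in[m]\\ n_i>1}}\phi^P_{n_i-1,k}(\la)^{(k-1)^{k-1+\sum_{j\ne i}r_j}}\\
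&\times\prod_{\substack{s_i\in[0,n_i]\\ i\in[m]}}
\Bigl(\la-\sum_{i=1}^m\frac{g^{s_i-1}(1)}{\la^{k-1}}\Bigr)^{\prod_{i=1}^m\mu_{n_i,k}(s_i)}.
\end{align*}
\end{thm}

\begin{proof}
Let $N=n_1+\dots+n_m$, and give all vertices other than $w$ weight $\la$. We show by
induction on $m$ that
\begin{equation}\label{starz}
\Phi_{S,w}(z)=\prod_{i=1}^mC_{n_i}^{\,b^{N-n_i}}
\prod_{\substack{s_i\in[0,n_i]\\ i\in[m]}}
(z-\theta_{s_1}-\dots-\theta_{s_m})^{\prod_{i=1}^m\mu_{n_i,k}(s_i)}.
\end{equation}
The case $m=1$ is Theorem \ref{path}. For $m>1$, let $H$ be the union of the first $m-1$
hyperpaths and let $K$ be the last one. As $H$ has $(N-n_m)(k-1)+1$ vertices, Lemma
\ref{glue} and Theorem \ref{path} give
\[
\Phi_{S,w}(z)=C_{n_m}^{\,b^{N-n_m}}\prod_{s=0}^{n_m}\Phi_{H,w}(z-\theta_s)^{\mu_{n_m,k}(s)}.
\]
Substituting the formula for $H$ and using $\sum_s\mu_{n_m,k}(s)=b^{n_m}$ yields
\eqref{starz}.

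Now put $z=\la$. We have
\[
C_{n_i}^{\,b^{N-n_i}}=\la^{(k-2)b^N}\phi^P_{n_i-1,k}(\la)^{b^{N-n_i+1}},
\]
and the second factor is $\la^{b^N}$ when $n_i=1$. Since $b^N=(k-1)^{\sum_jr_j}$ and
$b^{N-n_i+1}=(k-1)^{k-1+\sum_{j\ne i}r_j}$, this is the stated formula.
\end{proof}

The case $n_1=\dots=n_m=1$ reads as follows.

\begin{cor}[\cite{BFWZ}]
The $k$-uniform hyperstar with $m$ edges has characteristic polynomial
\[
\la^{m(k-1)b^m}\prod_{p=0}^m\Bigl(\la-\frac p{\la^{k-1}}\Bigr)^{\binom mp c^p(b-c)^{m-p}}.
\]
\end{cor}

\begin{exm}
For $S^3_{1,1,2}$, Theorem \ref{star} gives
\[
\la^{999}(\la^3-1)^{75}(\la^3-2)^{63}(\la^3-3)^{27}
(\la^6-3\la^3+1)^{54}(\la^6-4\la^3+2)^{81},
\]
of degree $9\cdot2^8=2304$. Accordingly, the factor $\la^{980}$ printed for this example in
the June 2018 version of \cite{BFWZ} should be $\la^{990}$.
\end{exm}

\subsection{Extension to hypertrees}
The proof of Theorem \ref{star} is complete. We add that the same two lemmas also give the
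theorem of \cite{LSF}, with arbitrary vertex weights. A \emph{hypertree} $T=(V,E)$ is built
from one vertex by repeatedly adding an edge that contains exactly one old vertex. For
$A\subseteq E$ define the weighted matching polynomial (compare \cite{WWH})
\[
M_{T,A}=\sum_{B}(-1)^{|B|}\prod_{v\in V\setminus\bigcup B}a_v,
\]
where $B$ runs over the sets of pairwise disjoint edges in $A$.

\begin{prop}\label{tree}
For every weighted hypertree $T=(V,E)$, with the convention $0^0=1$,
\[
\Phi_T=\prod_{A\subseteq E}M_{T,A}^{\;c^{|A|}(b-c)^{|E|-|A|}}.
\]
\end{prop}

\begin{proof}
We use induction on $q=|E|$. If $q=0$, both sides equal the only weight. Otherwise let $T$
arise from $H$ by adding an edge $e$ at $w$, and let $\pi$ be the product of the weights on
$e\setminus\{w\}$. By continuity we may assume $\pi\ne0$. Then $\Phi_{e-w}\ne0$, and
$\Phi_{e,w}(z)=\pi^bz^{b-c}(z-1/\pi)^c$ by Lemma \ref{edge}. Lemma \ref{glue} gives
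\[
\Phi_{T,w}(z)=\pi^{b^q}\,\Phi_{H,w}(z)^{b-c}\,\Phi_{H,w}(z-1/\pi)^c .
\]
Insert the formula for $H$. Its exponents add up to $b^{q-1}$, so there is exactly one $\pi$
for each factor. For $A\subseteq E(H)$, write $M_{H,A}(z)=\alpha z+\beta$ as a function of
the weight of $w$. The sets $B$ containing $e$ contribute $-\alpha$ to $M_{T,A\cup\{e\}}$.
Hence
\[
\pi M_{H,A}(z)=M_{T,A}(z),\qquad \pi M_{H,A}(z-1/\pi)=M_{T,A\cup\{e\}}(z),
\]
which gives the formula for $T$.
\end{proof}

The polynomial $M_{T,A}$ is the product of the matching polynomials of the components of
$(V,A)$. Consider a connected subhypergraph with $p$ edges that meets $d$ further edges of
$T$. It is a component exactly when $A$ contains those $p$ edges and none of those $d$
edges. Its matching polynomial therefore has total exponent $c^p(b-c)^db^{|E|-p-d}$. With all
weights equal to $\la$, this is the factorization of Li, Su and Fallat.

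\section{Conclusion}

The exponents in the characteristic polynomial of a starlike hypergraph are all determined
by a single edge, and irreducibility of the resultant carries them across each cut vertex.
The number $k^{k-2}$ enters \cite{BFWZ} as the number of critical configurations on a
complete graph. Here it counts the free choices of $k$-th roots in Lemma \ref{edge}. Lemma
\ref{glue} does not require $H$ or $K$ to be acyclic, so the same method applies to
hypergraphs assembled at cut vertices from other pieces whose weighted resultants are known.

\end{document}
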